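\documentclass[10pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\poly}{poly}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\title{A Single-Exponential Approximation Scheme for the $\ell$-Matchoid Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of finding a maximum-weight feasible set in an $\ell$-matchoid of rank $k$ on $n$ elements, where the matroids are arbitrary and are given by independence oracles. For fixed $\ell\ge3$, the fastest known exact algorithm, due to Huang and Ward, has parameter dependence $2^{O(k^2)}$. Doron-Arad, Kulik and Shachnai showed that $2^{\Omega(k\log k)}$ is necessary.

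We give a deterministic $(1-\eps)$-approximation algorithm that runs in time $2^{O(k)}\cdot n$, for every fixed $\ell$ and $\eps>0$. Thus the single-exponential running time known for linear matroids can be attained for all matroids, at an arbitrarily small loss in value. This is optimal: for suitable constants $\ell$ and $\eps$, every randomized algorithm needs $2^{\Omega(k)}$ oracle queries. The algorithm works in one pass over a stream, and also gives approximation schemes for coverage objectives. Its analysis exchanges a constant fraction of an optimal solution at a time, by reducing the exchange in arbitrary matroids to a nearly perfect matching in a hypergraph of small codegree.
\end{abstract}

\section{Introduction}

Let $X$ be a set of $n$ elements with nonnegative weights $w$. An \emph{$\ell$-matchoid} on $X$ is a family of matroids whose ground sets are subsets of $X$, with no element lying in more than $\ell$ of them. A set is \emph{feasible} if its intersection with each ground set is independent in the corresponding matroid, and the \emph{rank} $k$ is the largest size of a feasible set. In the \textsc{$\ell$-Matchoid} problem we seek a feasible set of maximum weight. Its special cases include $\ell$-matroid intersection and $\ell$-set packing, and it is NP-hard for $\ell\ge3$.

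We treat $\ell$ as a constant and ask how the running time must grow with $k$. The answer is well understood when the matroids are represented over a common field, where algebraic methods solve $\ell$-matroid intersection in time $2^{O(k)}\poly(n)$~\cite{FLPS,EKW}. These methods are unavailable for matroids given by independence oracles. In that model, Huang and Ward~\cite{HW} constructed a kernel with $2^{O(k)}$ elements. Searching it takes time $2^{O(k^2)}$, which is still the best known bound. Doron-Arad, Kulik and Shachnai~\cite{DKS} proved that time $2^{\Omega(k\log k)}$ is necessary even for three matroids. So no exact algorithm for general matroids can match the algorithms for linear ones.

\subsection{Our Contributions}

We show that this difference between linear and general matroids disappears when any fixed relative error is allowed. We count an oracle query, or an arithmetic operation on weights, as one step.

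\begin{theorem}\label{thm:main}
For every $\ell$ and $\eps>0$ there is a deterministic algorithm that, given $k$ and a weighted $\ell$-matchoid of rank at most $k$, finds a feasible set of weight at least $1-\eps$ times the optimum in time $2^{O(k)}\cdot n$. The algorithm uses only independence oracles, and can be run in one pass over $X$ while storing $2^{O(k)}$ elements.
\end{theorem}

To our knowledge, no approximation scheme faster than the exact algorithm was known, even for the unweighted intersection of three general matroids. By~\cite{DKS}, our scheme is faster than every possible exact algorithm. The linear exponent is also the best possible.

\begin{theorem}\label{thm:lower}
There are constants $\ell$ and $\eps>0$ such that, for infinitely many $k$, every randomized algorithm that finds a $(1-\eps)$-approximate solution with probability $2/3$ makes $2^{\Omega(k)}$ queries on some unweighted $\ell$-matchoid of rank $k$ with $O(k)$ elements.
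\end{theorem}

Table~\ref{tab:1} compares these results with earlier ones. Theorem~\ref{thm:coverage} gives the consequences for the coverage objectives studied in~\cite{HW}.

\begin{table}[h]
\centering
\begin{tabular}{llll}
\toprule
Matroids & Guarantee & Upper bound & Oracle lower bound\\
\midrule
Linear, common field & exact & $2^{O(k)}$ \cite{FLPS,EKW} & \\
General & exact & $2^{O(k^2)}$ \cite{HW} & $2^{\Omega(k\log k)}$ \cite{DKS}\\
General & $1-\eps$ & $2^{O(k)}$ (Thm~\ref{thm:main}) & $2^{\Omega(k)}$ (Thm~\ref{thm:lower})\\
\bottomrule
\end{tabular}
\caption{Dependence of the running time on the rank $k$, for fixed $\ell$ and $\eps$.}
\label{tab:1}
\end{table}

The algorithm itself is simple. It follows the branching rule of Huang and Ward to depth $O(k)$, with restarts, and searches the $O(k)$ elements collected on each branch. The work lies in proving that some branch contains a nearly optimal solution. The analysis in~\cite{HW} replaces the elements of an optimal solution one at a time, and spends $O(k)$ branching steps on each. We show that $O(k)$ steps suffice to replace a \emph{constant fraction} of the solution, approximately (Section~\ref{sec:exchange}). An entropy-like potential then shows that the errors stay small when this is repeated (Section~\ref{sec:repeat}).

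The constant in our exponent grows extremely fast with $\ell$ and $1/\eps$, so the result is of theoretical interest only. We also do not close the gap between $2^{\Omega(k\log k)}$ and $2^{O(k^2)}$ for exact solutions.

\subsection{Related Work}

Marx~\cite{Marx} introduced representative families of linear matroids into parameterized algorithms, and single-exponential bounds followed in~\cite{FLPS,EKW}. Huang, Kakimura, Kobayashi and Terao~\cite{HKKT} obtained polynomial kernels for weighted matroid intersection when one matroid is arbitrary and the others are partition, graphic, cographic or transversal. Exhaustive search on these kernels takes time $2^{O(k\log k)}$. In polynomial time, Hajiaghayi and Mittal~\cite{HM} recently showed that the best approximation factor for \textsc{$\ell$-Matchoid} is $(1/4+o(1))\ell$.

Our proof uses several existing ideas. The branching rule in Section~\ref{sec:branch} is that of~\cite{HW}. The matching theorem we apply is Kahn's fractional form~\cite{Kahn} of the theorem of Frankl, R\"odl and Pippenger. The flats in Section~\ref{sec:pivots} come from the theory of principal partitions; see~\cite{Fujishige}. Separating weights by gaps, as we do in Section~\ref{sec:scheme}, is a standard reduction; see, for example,~\cite{GP,HM}. The lower bound hides a solution in the manner of Lov\'asz~\cite{Lovasz} and Jensen and Korte~\cite{JK}, using sets of low rank similar to those of Balcan and Harvey~\cite{BH}.

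\section{Preliminaries}

We write $[t]=\{1,\dots,t\}$, and use $A+e$ and $A-e$ for adding and removing one element. The rank and span of $A$ in a matroid $M$ are $\rank_M(A)$ and $\spa_M(A)$, and a \emph{flat} is a set equal to its span. The contraction $M/K$ keeps the ground set of $M$ and has rank function $\rank_M(A\cup K)-\rank_M(K)$. If $J$ is independent and spans $e\notin J$, then $J+e$ contains a unique circuit, the \emph{fundamental circuit} of $e$. Replacing any other member of this circuit by $e$ leaves $J$ independent.

We allow multisets, and treat repeated elements as distinct parallel copies. In particular, an independent multiset has no repetitions. Loops of the input matroids are deleted in advance.

We need three known results. The first appears in~\cite{FMV}, and follows by adding the elements one at a time and comparing marginal values.

\begin{proposition}\label{prop:sample}
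Let $f$ be a submodular function on the subsets of $P$, and let $A$ contain each element of $P$ independently with probability $\sigma$. Then $\Ex f(A)-f(\emptyset)\ge\sigma\,(f(P)-f(\emptyset))$.
\end{proposition}

\begin{theorem}[Huang and Ward~\cite{HW}]\label{thm:HW}
For fixed $\ell$, there is a deterministic one-pass algorithm that, given a weighted $\ell$-matchoid of rank at most $k$, outputs $2^{O(k)}$ elements that include a maximum-weight feasible set. It stores $2^{O(k)}$ elements and spends time $2^{O(k)}$ on each arrival.
\end{theorem}

A \emph{fractional matching} in a hypergraph assigns nonnegative values to the edges, with total at most $1$ at each vertex.

\begin{theorem}[Kahn~\cite{Kahn}]\label{thm:kahn}
For all $p\ge2$ and $\xi>0$ there is a $\beta>0$ with the following property. Let $x$ be a fractional matching in a $p$-uniform hypergraph, and suppose that the edges containing any two given vertices have total value at most $\beta$. Then the hypergraph has a matching with at least $(1-\xi)\sum_e x(e)$ edges.
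\end{theorem}

\section{The Branching Procedure}\label{sec:branch}

Until Section~\ref{sec:scheme} we consider $\ell$ matroids $M_1,\dots,M_\ell$ on the common ground set $X$. Algorithm~\ref{alg:collect} has a constant parameter $p$ and reads a string of instructions. There are $\ell p+2$ possible instructions, so we can afford to try every string of length $O(k)$.

\begin{algorithm}[h]
\KwIn{a string of instructions, each of the form \textsc{reset}, \textsc{accept} or $\textsc{reject}(i,\alpha)$, where $i\in[\ell]$ and $\alpha\in[p]$.}
Let $R$ and all the sets $Y_{i,\alpha}$ be empty\;
\ForEach{\textnormal{instruction in the string}}{
 \eIf{\textnormal{it is \textsc{reset}}}{make every $Y_{i,\alpha}$ empty\;}{
  let $e$ be the heaviest element outside $\bigcup_{i,\alpha}\spa_{M_i}(Y_{i,\alpha})$, breaking ties in a fixed order, and skip the instruction if there is none\;
  on \textsc{accept}, add $e$ to $R$\;
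  on $\textsc{reject}(i,\alpha)$, add $e$ to $Y_{i,\alpha}$\;
 }
}
\Return $R$\;
\caption{Collecting elements along one branch}
\label{alg:collect}
\end{algorithm}

A multiset has \emph{cost} at most $c$ if some string of length at most $c$, starting with \textsc{reset}, makes the algorithm output all of its elements. By concatenating strings, the cost of a union is at most the sum of the costs. When bounding a cost we may use full knowledge of the instance, including an optimal solution. All such bounds come from the next lemma.

\begin{lemma}\label{lem:learn}
Let $G_1,\dots,G_p$ be multisets, each associated with one of $M_1,\dots,M_\ell$. Say that an element \emph{passes} if it lies outside the span of each $G_\alpha$ in the associated matroid. Consider a sequence of $t$ requests. Between requests the $G_\alpha$ may grow, depending on the earlier answers, to at most $2k$ elements each. Suppose that at each request some element of weight at least $\omega$ passes. Then each request can be answered by such an element, so that the multiset of answers has cost at most $2pk+t+1$.
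\end{lemma}
\begin{proof}
Let $G_\alpha$ be associated with $M_{i(\alpha)}$. We start with \textsc{reset}, keep $Y_{i(\alpha),\alpha}$ inside the span of $G_\alpha$, and leave the other sets $Y_{i,\alpha}$ empty. During a request, the element $e$ examined by the algorithm therefore exists and has weight at least $\omega$. If it passes, we accept it. Otherwise it is spanned by some $G_\alpha$, and we issue $\textsc{reject}(i(\alpha),\alpha)$ and continue. The set $Y_{i(\alpha),\alpha}$ stays independent, so it receives at most $2k$ elements in total.
\end{proof}

The next two sections prove the following structural result.

\begin{theorem}\label{thm:structure}
For all $\ell$, $W$ and $\eps>0$ there are constants $p$, $C$ and $k_0$ such that the following holds. Let $B$ be a common independent set of size $k\ge k_0$ whose elements have at most $W$ distinct weights. Then there is a common independent set $A$ of cost at most $Ck$ and size at least $(1-2\eps)k$, together with an injection $\iota:A\to B$ such that $w(e)\ge w(\iota(e))$ for all $e\in A$.
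\end{theorem}

\section{Exchanging a Constant Fraction of a Solution}\label{sec:exchange}

We will apply the exchange to several contractions of each $M_i$ at once, so we state it for $q$ matroids.

\begin{lemma}\label{lem:exchange}
For all $q\ge2$ and $\delta\in(0,1)$ there are constants $p$, $C$, $u_0$ and $\gamma>0$ such that the following holds. Let $S_0\subseteq X$ have at least $u_0$ elements, all of weight $\omega$. Let $S_0$ be independent in the matroids $N^0_1,\dots,N^0_q$, each obtained from some $M_i$ by contracting at most $k-|S_0|$ elements. Then there are
\begin{itemize}
\item pairwise disjoint sets $S^*,R_1,\dots,R_q\subseteq S_0$ with $|S^*|\ge\gamma|S_0|$, and
\item a multiset $T$ of cost at most $Ck$, consisting of $|S^*|$ elements of weight at least $\omega$,
\end{itemize}
such that, for every $a\in[q]$, the rank of $T$ in $N^0_a/(S_0\setminus(S^*\cup R_a))$ is at least $(1-\delta)|T|$.
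\end{lemma}

Thus most of $T$ can replace $S^*$ in the $a$-th matroid, provided that we may also remove elements of a \emph{reserve} $R_a$. The reserves may be much larger than $T$. Their disjointness is what lets us pay for them in Section~\ref{sec:repeat}.

Throughout this section we set
\[
m=\lceil q\ln(4q)\rceil,\qquad p=qm,\qquad \kappa=1/(5p^2).
\]
We call the members of $S_0$ \emph{vertices}. An \emph{item} $e$ is a copy of an element of weight at least $\omega$, together with a tuple $(y_1(e),\dots,y_p(e))$ of distinct vertices. In statements about rank or span, an item stands for its element. For a set $E$ of items, $V(E)$ denotes the set of all their vertices, and $E[A]$ denotes the set of those items whose vertices all lie in $A$.

\subsection{An informal overview}

Suppose first that the matroids are partition matroids in which every element is parallel to a vertex. An element then determines one vertex in each matroid, and it can replace a single vertex only if these all coincide. Forcing them to coincide may take about $\log k$ instructions per element. At total cost $O(k)$, however, we can force them to have the same color, in any coloring with a constant number of colors.

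We therefore collect many batches of elements, and change the coloring after each. One use of the colors is to separate vertices that have already appeared together. This produces a hypergraph with large degrees in which two vertices share at most one edge. A second use is to separate vertices with different degree statistics. This makes a typical vertex appear about equally often in each position of a tuple. A hypergraph with these two properties has a nearly perfect matching on a suitable vertex set $S^*$, and this matching is the set $T$.

In a general matroid an element need not be parallel to any vertex, and items with disjoint tuples may be dependent. We show that the situation above can be recovered by restricting to a small random set of vertices. After this restriction, a constant fraction of the surviving items have a \emph{pivot} in each matroid. This is a vertex $y$ of the item such that the other vertices, together with all items avoiding $y$, do not span it.

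\subsection{Collecting a batch}

\begin{lemma}\label{lem:batch}
Let $S\subseteq S_0$ be colored with $\chi$ colors, where $|S|\ge5p\chi$. For each $a$, let $N_a$ be obtained from $N_a^0$ by contracting a subset of $S_0\setminus S$. There is a set $E$ of at least $\kappa|S|$ items, of cost $O(p\chi k)$, with the following properties.
\begin{enumerate}
\item The tuples lie in $S$, are pairwise disjoint, and are monochromatic.
\item If $V$ contains each vertex of $S$ independently with probability $1/q$, then for every $a$,
\[
\Ex\,\rank_{N_a/(S\setminus V)}(E[V])\ge\Bigl(1-\frac1{4q}\Bigr)\Ex\,|E[V]|.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For each of the $p$ indices $\alpha=(a,j)\in[q]\times[m]$, we maintain a set $J_\alpha$ of vertices and items that is independent in $N_a$. Initially $J_\alpha=S$ and all vertices of $S$ are \emph{fresh}. A fresh vertex will always belong to every $J_\alpha$.

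We process the color classes one at a time. For the current class, let $U$ be its set of currently fresh vertices, let $E^\circ$ be the set of items made for it so far, and let $J^\circ_\alpha$ be the value of $J_\alpha$ when we began this class. While $|U|>p(|E^\circ|+1)$, we request an element $e$ of weight at least $\omega$ with
\[
e\notin\spa_{N_a}\bigl((J_\alpha^\circ\setminus U)\cup E^\circ\bigr)\qquad\text{for all }\alpha=(a,j).
\]
Since $J^\circ_\alpha$ is independent and contains $U$, each of these spans contains at most $|E^\circ|$ vertices of $U$. Hence some vertex of $U$ passes. The displayed sets only grow, and together with the contracted elements they have size at most $2k$. By Lemma~\ref{lem:learn}, each class has cost $O(pk)$.

We have $J_\alpha\subseteq J_\alpha^\circ\cup E^\circ$, so $J_\alpha\setminus U$ does not span the answer $e$. If $J_\alpha$ spans $e$, let $C_\alpha$ be the set of fresh vertices, of any color, in the fundamental circuit of $e$. Then $C_\alpha$ meets $U$. Call $\alpha$ \emph{short} for $e$ if $J_\alpha$ spans $e$ and $|C_\alpha|<2p$. We make $e$ into an item as follows.
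\begin{itemize}
\item For each short $\alpha$, choose $z_\alpha(e)\in C_\alpha\cap U$. Give $e$ a tuple of $p$ vertices of $U$ that includes all the $z_\alpha(e)$.
\item For each other $\alpha$, insert $e$ into $J_\alpha$. If this creates a circuit, remove from $J_\alpha$ a vertex of $C_\alpha$ outside the tuple of $e$. As $|C_\alpha|\ge2p$, we can remove different vertices for different $\alpha$.
\item The vertices of $e$, the removed vertices, and the vertices of $C_\alpha$ for short $\alpha$ cease to be fresh.
\end{itemize}
Each item uses up at most $3p^2$ fresh vertices. By the stopping rule, at most $p|E|+p\chi$ vertices are fresh at the end. Hence $|S|\le4p^2|E|+p\chi$, which gives $|E|\ge\kappa|S|$. Property 1 is clear.

For property 2, consider the final sets $J_\alpha$ and let $P_\alpha=S\setminus J_\alpha$. The sets $P_\alpha$ are disjoint from one another and from $V(E)$. We claim that, for every $E'\subseteq E$ and $\alpha=(a,j)$,
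\begin{equation}\label{eq:swap}
E'\cup\bigl(S\setminus(V(E')\cup P_\alpha)\bigr)\text{ is independent in }N_a.
\end{equation}
The items for which $\alpha$ is not short already lie in $J_\alpha$. Suppose $\alpha$ is short for $e$. No vertex in the fundamental circuit of $e$ is fresh once $e$ has been processed. So this circuit is contained in the final $J_\alpha+e$, and it contains $z_\alpha(e)$ but no $z_\alpha(e')$ with $e'$ later than $e$. Take the items of $E'$ for which $\alpha$ is short, from last to first, and replace $z_\alpha(e)$ by $e$. Each replacement preserves independence, and \eqref{eq:swap} follows.

Now condition on $V\cap V(E)$, which determines $E'=E[V]$. Put $\bar S=S\setminus V(E')$, and for $A\subseteq\bar S$ let
\[
f(A)=\rank_{N_a/(\bar S\setminus A)}(E')=\rank_{N_a}\bigl(E'\cup(\bar S\setminus A)\bigr)-|\bar S\setminus A|.
\]
This function is nondecreasing and submodular, and $f(P_{(a,j)})=|E'|$ by \eqref{eq:swap}. Starting from $A=\emptyset$, add the independent samples $V\cap P_{(a,1)},\dots,V\cap P_{(a,m)}$ in turn. By Proposition~\ref{prop:sample}, each multiplies the expectation of $|E'|-f(A)$ by at most $1-1/q$. The rank in property 2 is $f(V\cap\bar S)$, and $(1-1/q)^m\le1/(4q)$.
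\end{proof}

\subsection{Finding pivots}\label{sec:pivots}

\begin{definition}
A \emph{group} in a matroid $N$ is a set of items, each with one of its vertices designated as its \emph{pivot}, such that the following holds. Every subset in which no item's pivot is a vertex of another item is independent in $N$.
\end{definition}

The next lemma deletes vertices in random order and extracts a few groups along the way. Almost all items that survive belong to one of these groups. For a power of two $d$, we define $D$ and $h$ by
\begin{equation}\label{eq:params}
D=d^{\,p(2p-1)},\qquad 2^h=4d^{\,2p-1}.
\end{equation}
Thus $D2^{-hp}=4^{-p}$ and $h=\Theta(\log d)$.

\begin{lemma}\label{lem:groups}
Let $V$ be a set of $v$ vertices, where $v$ is sufficiently large in terms of $d$. Let $\cP$ be a set of items on $V$ that is a union of $D$ independent sets of $N$. Order $V$ uniformly at random and let $V_i$ be its first $i$ vertices. Put $\mu_i=\binom ip/\binom vp$ and $i_j=\lfloor2^{-j}v\rfloor$.

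For each $j=0,\dots,h-1$ we can choose at most $h^2$ groups in $\cP[V_{i_j}]$, depending only on the part of the order after position $i_j$, so that all the groups are disjoint and the expected number of items of $\cP[V_{i_h}]$ in no group is $O(\mu_{i_h}|\cP|/h)$. The implied constant depends only on $p$.
\end{lemma}
\begin{proof}
\emph{Phase $j$} consists of the indices $i$ with $i_{j+1}<i\le i_j$, taken in decreasing order. At its start we repeatedly remove, from the items of $\cP[V_{i_j}]$ not yet in a group, a nonempty group of size at least $|\cP[V_{i_j}]|/h^2$. We stop when there is none, having removed at most $h^2$ groups. For $i$ in this phase, let $\cP_i$ be the set of remaining items with all vertices in $V_i$. Let $\cP_{i_h}$ be the set of items of $\cP[V_{i_h}]$ in no group.

For $\lambda>0$ and a set of items $\mathcal A$, define
\[
\varphi_\lambda(\mathcal A)=\max_F\,\bigl(|\mathcal A\cap F|-\lambda\rank_N(F)\bigr),
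\]
where $F$ ranges over the flats of $N$. Let $\mathcal A'\subseteq\mathcal A$, let $g'$ and $g$ be the two functions being maximized, and let $F'$ and $F$ be maximizers. Submodularity of the rank gives
\[
g(\spa_N(F\cup F'))-g(F)\ge g'(F')-g'(F\cap F')\ge0.
\]
Hence there is a unique largest maximizer $F_\lambda(\mathcal A)$, and $F_\lambda(\mathcal A')\subseteq F_\lambda(\mathcal A)$.

Write $\cP_i^-=\cP_i[V_{i-1}]$. Let $\cJ_{\lambda,i}$ be the set of items of $\cP_i$ that contain the $i$-th vertex and lie in $F_\lambda(\cP_i)\setminus F_\lambda(\cP_i^-)$. Give these items the $i$-th vertex as pivot. For fixed $\lambda$, the union of the $\cJ_{\lambda,i}$ over one phase is a group, since items with different pivots lie in different steps of a chain of flats. By our stopping rule,
\begin{equation}\label{eq:jumps}
\sum_{i\text{ in phase }j}|\cJ_{\lambda,i}|\le|\cP[V_{i_j}]|/h^2\qquad\text{for every }\lambda>0.
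\end{equation}

Put $F=F_\lambda(\cP_i)$. Using the flat $F_\lambda(\cP_i^-)$ in the definition of $\varphi_\lambda(\cP_i)$ gives
\[
\varphi_\lambda(\cP_i)\ge\varphi_\lambda(\cP_i^-)+|(\cP_i\setminus\cP_i^-)\cap F|-|\cJ_{\lambda,i}|.
\]
Condition on the order after position $i$. This determines $\cP_i$, and each of its items contains the $i$-th vertex with probability $p/i$. Since $\cP_{i-1}\subseteq\cP_i^-$, the conditional expectations satisfy
\begin{align*}
\Ex\,\varphi_\lambda(\cP_{i-1})&\le(1-p/i)\,|\cP_i\cap F|-\lambda\rank_N(F)+\Ex|\cJ_{\lambda,i}|\\
&\le(1-p/i)\,\varphi_{\lambda/(1-p/i)}(\cP_i)+\Ex|\cJ_{\lambda,i}|.
\end{align*}
Note that $\mu_{i-1}=(1-p/i)\mu_i$. Fix $\Lambda\in[D,2D]$, take $\lambda=\Lambda\mu_{i-1}$, divide by $\mu_{i-1}$, and sum the unconditional expectations over $i_h<i\le v$. The sum telescopes. At one end $\varphi_\Lambda(\cP_v)=0$, because $\cP$ is a union of $D$ independent sets. At the other end $\Lambda\mu_{i_h}\le2D2^{-hp}\le1/2$, so $\varphi_{\Lambda\mu_{i_h}}(\cP_{i_h})\ge|\cP_{i_h}|/2$. Therefore
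\[
\frac{\Ex|\cP_{i_h}|}{2\mu_{i_h}}\le\sum_{i>i_h}\frac{\Ex|\cJ_{\Lambda\mu_{i-1},i}|}{\mu_{i-1}}.
\]
Integrate both sides over $[D,2D]$ with respect to $\mathrm d\Lambda/\Lambda$. The contribution of phase $j$ to the right side is at most
\[
\frac1{\mu_{i_{j+1}}}\int_{D\mu_{i_{j+1}}}^{2D\mu_{i_j}}\Ex\sum_{i\text{ in phase }j}|\cJ_{\lambda,i}|\,\frac{\mathrm d\lambda}{\lambda}
\;\le\;\frac{\mu_{i_j}}{\mu_{i_{j+1}}}\ln\Bigl(\frac{2\mu_{i_j}}{\mu_{i_{j+1}}}\Bigr)\frac{|\cP|}{h^2},
\]
by \eqref{eq:jumps}. For large $v$ we have $\mu_{i_j}/\mu_{i_{j+1}}\le2^{p+1}$. Summing over the $h$ phases proves the lemma.
\end{proof}

\subsection{Balancing the pivots}

Pivots are determined only after vertices have been sampled, and we have no control over their positions in the tuples. We therefore work in stages, and let the coloring in each stage depend on the pivots of the earlier stages.

\begin{definition}\label{def:system}
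A \emph{$t$-stage system of degree $D$} consists of pairwise disjoint sets $S,R_1,\dots,R_q\subseteq S_0$ and a set $\cH$ of items on $S$, each with a \emph{shape} $\pi\in[p]^q$. Writing $N_a=N_a^0/(S_0\setminus(S\cup R_a))$, we require the following.
\begin{enumerate}
\item[(S1)] Each vertex lies in at most $tD$ items, and any two vertices lie together in at most one.
\item[(S2)] If $e\in\cH$ has shape $\pi$, $a\in[q]$ and $y=y_{\pi_a}(e)$, then $e\notin\spa_{N_a}\bigl((S-y)\cup\cH[S-y]\bigr)$.
\end{enumerate}
For $y\in S$, the \emph{load} $L_y(\pi,j)$ is $1/D$ times the number of items $e$ of shape $\pi$ with $y_j(e)=y$. Put $b_y(\pi,j)=L_y(\pi,j)-L_y(\pi,1)$. The \emph{mass} of the system is $|\cH|/(D|S|)$, and its \emph{imbalance} is $\frac1{|S|}\sum_{y\in S}\|b_y\|_2^2$.
\end{definition}

\begin{lemma}\label{lem:stage}
Fix $t\ge0$. Let $d$ be a sufficiently large power of two, and let $D$ be as in \eqref{eq:params}. Consider a $t$-stage system of degree $D$, with $|S|$ sufficiently large in terms of $d$. Then there is a $(t+1)$-stage system of degree $d$, on at least $d^{-(2p+1)}|S|/2$ vertices, whose mass is larger by at least $\kappa/4$ and whose imbalance is larger by at most $2p$. Its new items have cost $O(k)$, with a constant depending on $q$, $t$ and $d$.
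\end{lemma}
\begin{proof}
\emph{New items.} We apply Lemma~\ref{lem:batch} $D$ times. Each time, we color $S$ so that two vertices of the same color have the same load vector $L_y$ in the given system, and do not lie together in any old or new item. There are a bounded number of load vectors, and each vertex shares an item with at most $(t+1)Dp$ others. So the number of colors is bounded in terms of $q$, $t$ and $d$, and the cost is $O(k)$. Let $\cN$ be the union of the $D$ batches. Then $|\cN|\ge\kappa D|S|$, each vertex lies in at most $D$ new items, and any two vertices lie together in at most one item of $\cH\cup\cN$.

\medskip\noindent\emph{Sampling.} Let $\eta=d^{-(2p+1)}$ and $u=\eta|S|$. Note that $D\eta^{p-1}=d$ and $2^{-h}=\eta d^2/4$. Independently for each vertex of $S$, put it in $S'$ with probability $\eta$, in $R_a'$ with probability $1/q-\eta$ for each $a$, and otherwise in none of these disjoint sets. The new vertex set is $S'$, and the new reserves are $R_a\cup R_a'$. With $V^a=S'\cup R_a'$, the new matroids are $N_a'=N_a/(S\setminus V^a)$.

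In the rest of this proof, asymptotic notation refers to $d\to\infty$, with $q$ and $t$ fixed and $|S|$ large in terms of $d$. We have $|S'|=(1\pm1/d)u$ and $|V^a|\ge|S|/(2q)$ for all $a$, except with probability exponentially small in $|S|$. All quantities that we count are at most linear in $|S|$, so we may ignore this exceptional event.

Call an item a \emph{survivor} if its vertices all lie in $S'$. The expected number of new survivors is $\eta^p|\cN|\ge\kappa du$, and the expected number of all survivors is $O(du)$. We delete survivors in four steps.

\medskip\noindent\emph{Step 1: degrees.} Given $y\in S'$, the items containing $y$ survive independently, each with probability $\eta^{p-1}$, because they share no other vertex. The numbers of old and new survivors at $y$ thus have means at most $td$ and $d$, and variances $O(d)$. We delete items until these numbers are at most $td$ and $d$ at every vertex. The expected number deleted is $O(\sqrt d\,u)$. This ensures (S1).

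\medskip\noindent\emph{Step 2: dependencies within batches.} For each $a$ and each batch $E$, choose a maximal subset of $E[V^a]$ that is independent in $N_a'$, as a function of $V^a$. Let $\cP^a$ be the union of these $D$ sets, and delete the new survivors outside $\cP^a$. Given $V^a$, each item on $V^a$ survives with the same probability. By property 2 of Lemma~\ref{lem:batch}, the expected number deleted, summed over all $a$, is at most $\eta^p|\cN|/4$.

\medskip\noindent\emph{Step 3: groups.} For each $a$, order $V^a$ at random subject to $S'$ coming first. Given $V^a$ and $|S'|$, this is a uniformly random order. Apply Lemma~\ref{lem:groups} to $\cP^a$ and $N_a'$. Here $i_h=\Omega(d^2u)$, which is much larger than $|S'|$, and $S'$ is a uniformly random subset of $V_{i_h}$ of its size. So the expected number of survivors of $\cP^a$ in no group is $O(du/h)=o(du)$. We delete them.

Each remaining new item now has a pivot for every $a$. We let the positions of these pivots in its tuple be its shape. Old items keep their shapes. By (S2), the set $\cH[V^a]$ with pivots $y_{\pi_a}(e)$ is also a group in $N_a'$, and we count it among the groups of phase $0$. For each $a$, every remaining survivor thus belongs to one of at most $h^3+1$ groups.

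\medskip\noindent\emph{Step 4: bad pivots.} For $A\subseteq S$, put $Z(A)=A\cup(\cH\cup\cN)[A]$. Call $y\in S'$ \emph{bad for $a$} if, in one of the groups for $a$, it is the pivot of a survivor spanned by $Z(S'-y)$ in $N_a'$. We delete all items that contain a bad vertex. This ensures (S2).

To count the bad vertices, fix $a$ and condition on $V^a$ and $|S'|$. Let $y$ be the last vertex of $S'$ in the order, and let $A=S'-y$. Given also $A$ and the order after position $i_j$, the groups of phase $j$ are determined, and $y$ is uniform on the $\Omega(d^2u)$ vertices of $V_{i_j}\setminus A$.

Fix one of these groups. For each value of $y$ that the group would make bad, choose an item witnessing this. The chosen items have distinct pivots outside $A$, and all their other vertices lie in $A$. By the definition of a group they are independent. They are also spanned by $Z(A)$, so there are at most $|Z(A)|\le|Z(S')|$ of them.

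Now $y$ is a uniformly random vertex of $S'$, whatever the groups are. Also $|S'|\le2u$ and $\Ex|Z(S')|=O(du)$. Summing over the groups and over $a$, the expected number of bad vertices is
\[
O\Bigl(u\cdot h^3\cdot\frac{du}{d^2u}\Bigr)=o(u).
\]
By Step 1, the expected number of items deleted here is $o(du)$.

\medskip\noindent\emph{Mass and imbalance.} The number of remaining new items has expectation at least $(3/4-o(1))\kappa du$, and it is at most $du$. With probability at least $\kappa/5$ it is therefore at least $\kappa du/2$.

For $y\in S'$, let $L_y^{\rm old}$ and $L_y^{\rm new}$ be the loads due to the remaining old and new items, now normalized by $d$. Before any deletion, and given $y\in S'$, each coordinate of $L_y^{\rm old}$ has mean equal to that of $L_y$ and variance $O(1/d)$. Only $o(du)$ old items are deleted in expectation. By Markov's inequality, with probability $1-o(1)$,
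\[
\sum_{y\in S'}\|L_y^{\rm old}-L_y\|_1=o(u).
\]
Also with probability $1-o(1)$, the averages of $\|L_y\|_1$ and $\|b_y\|_2^2$ over $S'$ are within $o(1)$ of their averages over $S$. Fix an outcome with all these properties. Since mass is $1/p$ times the average of $\|L_y\|_1$, it has grown by at least $\kappa/2-o(1)$.

Define $b_y^{\rm new}$ from $L_y^{\rm new}$ as in Definition~\ref{def:system}. All loads are bounded, so the new imbalance is the average of $\|b_y+b_y^{\rm new}\|_2^2$ over $S'$, up to $o(1)$. In coordinate $(\pi,j)$, a new item $e$ of shape $\pi$ contributes $1/d$ to $b^{\rm new}$ at $y_j(e)$ and $-1/d$ at $y_1(e)$. These two vertices had the same color, and so have the same vector $b_y$. Hence
\[
\sum_{y\in S'}\langle b_y,b_y^{\rm new}\rangle=0.
\]
Finally, $\|L_y^{\rm new}\|_1\le1$ implies $\|b_y^{\rm new}\|_2^2\le p$. The imbalance has thus grown by at most $p+o(1)$.
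\end{proof}

\subsection{From a balanced system to an exchange}

After $\tau$ stages the average load has order $\tau$, whereas the average difference between positions is $O(\sqrt\tau)$. This is enough to find the matching.

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Let $\xi=\delta/7$, and choose $\tau$ so that $\sqrt{2p\tau}\le\xi\tau\kappa/(4p^q)$. Let $d_\tau=d$ be a sufficiently large power of two, and put $d_{t-1}=d_t^{\,p(2p-1)}$. Finally, take $u_0$ sufficiently large. Start from the $0$-stage system of degree $d_0$ with $S=S_0$, no items and empty reserves, and apply Lemma~\ref{lem:stage} $\tau$ times. We obtain a $\tau$-stage system of degree $d$ and cost $O(k)$, with $|S|=\Omega(|S_0|)$. Its mass is at least $\tau\kappa/4$ and its imbalance is at most $2p\tau$.

Let $\pi$ be the most frequent shape and let $\cH_\pi$ be its set of items, so that $|\cH_\pi|\ge\tau\kappa d|S|/(4p^q)$. Let $\deg_j(y)$ count the items of $\cH_\pi$ with $y_j(e)=y$. By Cauchy--Schwarz,
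\[
\sum_{y\in S}\max_j\deg_j(y)\le|\cH_\pi|+d\sum_{y\in S}\|b_y\|_2\le|\cH_\pi|+d|S|\sqrt{2p\tau}\le(1+\xi)|\cH_\pi|.
\]
Put
\[
\rho_y=\frac{\max_j\deg_j(y)+\xi|\cH_\pi|/|S|}{2\tau d},\qquad Q=\frac{|\cH_\pi|}{2\tau d}\ge\frac{\kappa|S|}{8p^q}.
\]
Then $\xi\kappa/(8p^q)\le\rho_y\le1$ and $Q\le\sum_y\rho_y\le(1+2\xi)Q$.

Form $S^*$ by taking each $y\in S$ independently with probability $\rho_y$. Let $\nu=\lceil1/\xi\rceil$, and give each vertex an independent uniform label $c(y)\in\mathbb Z_\nu^p$. Let $\mathbf 1_j$ denote the $j$-th unit vector. Call $e\in\cH_\pi$ \emph{eligible} if its vertices lie in $S^*$ and $c(y_j(e))-\mathbf 1_j$ is the same for all $j$. Consider the $p$-uniform hypergraph on $S^*\times[p]$ with an edge $\{(y_j(e),j):j\in[p]\}$ for each eligible $e$. Give this edge the value
\[
x(e)=\frac{\nu^{p(p-1)}}{2\tau d\prod_j\rho_{y_j(e)}}=O(1/d),
\]
where the implied constant does not depend on $d$. The expected total value is $Q$.

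Given $y\in S^*$ and its label, the total value at $(y,j)$ has mean $\deg_j(y)/(2\tau d\rho_y)\le1$. By (S1) it is a sum of independent terms, so its variance is $O(1/d)$. We can therefore reduce $x$ to a fractional matching with an expected loss of $O(|S|/\sqrt d)\le\xi Q$. The value of this fractional matching is at most $|S|$, and $|S^*|$ is concentrated. So there is an outcome in which the value is at least $(1-2\xi)Q$ and $Q/2\le|S^*|\le(1+3\xi)Q$. In particular $|S^*|=\Omega(|S_0|)$.

By (S1), two vertices of the hypergraph lie in at most one edge, of value $O(1/d)$. Theorem~\ref{thm:kahn} gives a matching $T$ with
\[
(1-6\xi)|S^*|\le(1-3\xi)Q\le|T|\le|S^*|.
\]

Fix $a$ and let $j=\pi_a$. The \emph{level} of $e\in T$ is the $j$-th coordinate of $c(y_j(e))-\mathbf 1_j$. After shifting this coordinate of all labels cyclically, we may assume that level $\nu-1$ is the least frequent. Ignore the items at that level, and list the others in order of level $0,\dots,\nu-2$.

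Let $f$ precede $e$ in this list, and put $y=y_j(e)$. We have $y_j(f)\ne y$ because $T$ is a matching. The other vertices of $f$ have $j$-th label coordinate equal to the level of $f$. That coordinate of $y$ is one more than the level of $e$, and hence is larger. So $f\in\cH[S-y]$. By (S2), $e$ is not spanned in $N_a$ by its predecessors together with $S\setminus S^*$. The list is thus independent in
\[
N_a/(S\setminus S^*)=N_a^0/(S_0\setminus(S^*\cup R_a)),
\]
and it has at least $(1-1/\nu)|T|\ge(1-\delta)|S^*|$ members. Padding $T$ to size $|S^*|$ with copies of one of its elements completes the proof.
\end{proof}

\section{Repeating the Exchange}\label{sec:repeat}

One application of Lemma~\ref{lem:exchange} may displace $|T|$ further elements from each reserve. We cannot afford to lose them. Instead, we keep many independent sets for each matroid and spread the displacements among them. Once an element is missing from one of these sets, other elements span it, and they can compensate for its removal from the remaining sets.

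Let $H_c=1+1/2+\dots+1/c$, with $H_0=0$, and let $\psi(c)=H_1+\dots+H_c=(c+1)H_c-c$. The function $\psi$ is increasing and convex, and $\psi(0)=0$. So for $c\ge1$ and $0\le j\le c$,
\begin{equation}\label{eq:psi}
\psi(c)-\psi(c-j)\ge j\,\psi(c)/c\ge j\,(H_c-1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $g\ge2$ be an integer with $\ln(\eps g/\ell)-1>4\ell/\eps$. We maintain a multiset $Z$ of size $k$, initially $B$. It consists of \emph{original} elements of $B$ and of replacements, each at least as heavy as the original it replaced.

For each $i\in[\ell]$, choose sets $I_{i,1},\dots,I_{i,g}\subseteq Z$, independent in $M_i$, that minimize
\[
\sum_{z\in Z}\psi(c_i(z)),\qquad\text{where }c_i(z)=|\{a:z\notin I_{i,a}\}|.
\]
We call $c_i(z)$ the \emph{count} of $z$, and denote the minimum by $\Psi_i(Z)$. By minimality, each $I_{i,a}$ is a basis of $Z$ in $M_i$. Initially $\Psi_i(Z)=0$.

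While more than $\eps k$ originals remain, we perform the following step. Choose a set $S_0$ of at least $\eps k/(W2^{\ell g})$ originals that have the same weight and belong to exactly the same sets $I_{i,a}$. Let $N^0_{i,a}=M_i/(I_{i,a}\setminus S_0)$ if $S_0\subseteq I_{i,a}$, and $N^0_{i,a}=M_i$ otherwise. The set $S_0$ is independent in all these matroids. If $k_0$ is large, Lemma~\ref{lem:exchange} applies with $q=\ell g$ and $\delta=1/g$. It gives $S^*$, $T$ and reserves $R_{i,a}$, and we pass to $Z'=(Z\setminus S^*)\cup T$.

Each step replaces $\Omega(k)$ originals at cost $O(k)$. So there are $O(1)$ steps, and all replacements together have cost $O(k)$. We claim that in each step
\begin{equation}\label{eq:potential}
\Psi_i(Z')\le\Psi_i(Z)+4g|T|\qquad\text{for every }i.
\end{equation}

Fix $i$ and drop it from the notation. Let $c$ be the common count of the elements of $S_0$. If $c\ge1$, let $I^\circ$ be one of the sets $I_a$ that avoid $S_0$. Consider $b\in S_0$ and an element $z\in I^\circ$ of its fundamental circuit. Replacing $z$ by $b$ in $I^\circ$ changes the objective by $H_{c(z)+1}-H_c$, so minimality gives $c(z)\ge c-1$. Hence the set
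\[
Y=\{z\in I^\circ:c(z)\ge c-1\}
\]
spans $S_0$, and it is disjoint from $S_0$.

We now build $g$ independent subsets of $Z'$. The sets $I_a$ that avoid $S_0$ are unchanged. For each other $a$, Lemma~\ref{lem:exchange} gives $T_a\subseteq T$ with $|T_a|\ge(1-1/g)|T|$ such that $(I_a\setminus(S^*\cup R_a))\cup T_a$ is independent. Extend this set greedily by elements of $R_a$, and let $E_a$ be the set of those left out. The result spans $I_a\setminus S^*$, so comparing sizes gives $|E_a|\le|T_a|\le|T|$.

If $c\ge1$, extend the set further, greedily, by elements of $Y$. It then spans all of $I_a$, so the number of elements added from $Y$ is at least $|S^*|+|E_a|-|T_a|\ge|E_a|$. None of them belonged to $I_a$, because we retained $I_a\setminus S_0$.

The objective changes in three ways.
\begin{itemize}
\item The elements of $S^*$, of count $c$, are replaced by those of $T$. The counts of the latter exceed $c$ by at most $|T|$ in total. This adds at most $H_g|T|\le g|T|$.
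\item The reserves are disjoint, so each element of each $E_a$ has its count raised from $c$ to exactly $c+1$. This adds $H_{c+1}\sum_a|E_a|$.
\item If $c\ge1$, the counts in $Y$ fall by at least $\sum_a|E_a|$ in total. By \eqref{eq:psi}, this subtracts at least $\max\{0,H_{c-1}-1\}\sum_a|E_a|$.
\end{itemize}
We have $H_1=1$, and $H_{c+1}-H_{c-1}+1\le3$ for $c\ge1$. So the last two changes add at most $3\sum_a|E_a|\le3g|T|$. This proves \eqref{eq:potential}.

At the end, $\Psi_i(Z)\le4gk$ for every $i$. Let $\bar c$ be the average of $c_i(z)$ over $Z$. Since $\psi(c)\ge c(\ln c-1)$ and the right side is convex, we get $\bar c(\ln\bar c-1)\le4g$. By the choice of $g$, this implies $\bar c\le\eps g/\ell$. So for each $i$ some $I_{i,a}$ omits at most $\eps k/\ell$ elements of $Z$. Intersect these $\ell$ sets and discard the at most $\eps k$ remaining originals. The result is the required set $A$, and $\iota$ maps each element to the original it replaced.
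\end{proof}

\section{The Approximation Scheme}\label{sec:scheme}

It remains to pass from matroid intersection with few weights to matchoids with arbitrary weights.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We obtain the ratio $1-O(\eps)$ for small $\eps$, and then rescale $\eps$. First we run the algorithm of Theorem~\ref{thm:HW}. This is the only pass over the input, and takes time $2^{O(k)}\cdot n$. Afterwards we may assume $n=2^{O(k)}$, so it suffices to finish in time $2^{O(k)}n^{O(1)}$. We also discard elements lighter than $\eps/k$ times the maximum weight, which loses at most an $\eps$ fraction of the optimum.

\medskip\noindent\emph{From matchoids to intersections.} At most $\ell n$ of the matroids have a nonempty ground set. Color them with $\ell'=\lceil\ell^2/\eps\rceil$ colors, trying each function of a universal hash family of polynomial size~\cite{CW}. Delete every element that lies in two matroids of the same color. For a random function in the family, each element is deleted with probability at most $\eps$. So some function preserves a $1-\eps$ fraction of the optimum. The matroids of one color now have disjoint ground sets. Their direct sum, with all other elements added as coloops, is a single matroid. We are left with the intersection of $\ell'$ matroids.

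\medskip\noindent\emph{Weights of bounded ratio.} Suppose that the weights lie in $[1,\Gamma]$ for a constant $\Gamma$. Round them down to powers of $1+\eps$, which leaves a constant number of values. Let $p$, $C$ and $k_0$ be given by Theorem~\ref{thm:structure} for the error $\eps/\Gamma$. Run Algorithm~\ref{alg:collect} on every string of length at most $Ck$, and test every subset of each output. Also test every set of fewer than $k_0$ elements, and return the heaviest common independent set found. This takes time $2^{O(k)}n^{O(1)}$.

Let $B$ be optimal. If $|B|<k_0$, we test $B$ itself. Otherwise we test a set that replaces all but $2\eps|B|/\Gamma$ elements of $B$ by elements of no smaller rounded weight. The missing elements weigh at most $2\eps|B|\le2\eps w(B)$. So the ratio is at least $1-3\eps$.

\medskip\noindent\emph{Arbitrary weights.} Scale the maximum weight to $1$. Let $\rho=\eps/\ell'$ and $t=\lceil1/\eps\rceil$, and put an element in class $j$ if its weight lies in $(\rho^{j+1},\rho^j]$. We try each residue modulo $t$ and delete the classes with that residue. For some residue, the remaining part $B'$ of an optimal solution $B$ has $w(B')\ge(1-\eps)w(B)$. The runs of consecutive remaining classes form sets $X_1,X_2,\dots$, from heaviest to lightest, each with bounded weight ratio. If $e\in X_i$ and $j>i$, then the maximum weight $w_j$ in $X_j$ is at most $\rho^{j-i}w(e)$.

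For $j=1,2,\dots$, contract $A_{<j}=A_1\cup\dots\cup A_{j-1}$, restrict to the non-loops of $X_j$, and let $A_j$ be the solution found by the algorithm for bounded ratio. The union $A$ of these sets is a common independent set. By the augmentation property, removing at most $\ell'|A_{<j}|$ elements from $B'\cap X_j$ makes it feasible for the $j$-th instance. Hence
\[
w(A)\ge\sum_j\Bigl((1-3\eps)\,w(B'\cap X_j)-\ell'|A_{<j}|\,w_j\Bigr)\ge(1-3\eps)\,w(B')-2\eps\,w(A),
\]
where we used $\ell'(\rho+\rho^2+\cdots)\le2\eps$. So $w(A)\ge(1-O(\eps))w(B)$.
\end{proof}

We close with coverage objectives. Here each element is an explicitly given set of weighted points. In the \textsc{Maximum $(\mathcal M,z)$-Coverage} problem of~\cite{HW}, the value of a feasible set is the largest total weight of at most $z$ points that it covers. Searching the kernel of~\cite{HW} solves this problem with parameter dependence $2^{O(z^2)}$.

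\begin{theorem}\label{thm:coverage}
For fixed $\ell$ and $\eps>0$, the following problems have deterministic $(1-\eps)$-approximation algorithms under an $\ell$-matchoid constraint.
\begin{enumerate}
\item Maximizing the total weight covered, when each element covers $O(1)$ points and the rank is $k$, in time $2^{O(k)}\cdot n$.
\item \textsc{Maximum $(\mathcal M,z)$-Coverage}, in time $2^{O(z\log z)}$ times a polynomial in the input size.
\end{enumerate}
\end{theorem}
\begin{proof}
In both cases we replace each element $e$ by parallel copies, add a rank-one matroid on these copies, and apply Theorem~\ref{thm:main}.

For the first problem, make one copy of $e$ for each subset of its points, weighted by that subset. For each point, add a rank-one matroid on the copies that use it. This is an $O(1)$-matchoid of rank at most $k$ with the same optimum.

For the second we use color coding, as in~\cite{HW}. Color the points with $z$ colors, trying each function of a $z$-perfect hash family~\cite{NSS}. One of these is injective on the points counted by an optimal solution. Assign each such point to one solution element covering it. We guess the resulting disjoint color sets $C_1,\dots,C_z$, some possibly empty, in $2^{O(z\log z)}$ ways. Make a copy $(e,j)$ for each $j\in[z]$. Its weight is the sum, over the colors in $C_j$, of the largest weight of a point of that color in $e$, or zero if there is none. Add a partition matroid that allows one copy for each $j$. We obtain an $(\ell+2)$-matchoid of rank at most $z$. The weight of any feasible set is that of at most $z$ distinct covered points, and for the correct guess the optimum is attained.
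\end{proof}

\appendix

\section{A Matching Query Lower Bound}

We use the locally testable codes of Panteleev and Kalachev~\cite{PK}; see also~\cite{DELLM}. There are constants $c>0$ and $r$ such that, for infinitely many $k$, some binary linear code $\cC$ is defined by $k$ nonzero parity checks and has the following properties.
\begin{itemize}
\item Each check involves at most $r$ bits, and each bit occurs in at least one and at most $r$ checks.
\item The code has at least $2^{ck}$ words and minimum distance at least $ck$.
\item A word that violates at most $t$ checks is within distance $t/c$ of a codeword.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
An element is a check together with an assignment to its bits that satisfies it. Two elements \emph{conflict} if they disagree on a bit, and we put a rank-one matroid on each conflicting pair. There are $O(k)$ elements, each in at most $r^22^r$ of these matroids. Each codeword $x$ gives a conflict-free set $B_x$ of size $k$. With $s=\lfloor ck/(2r)\rfloor$, distinct codewords satisfy $|B_x\cap B_{x'}|\le k-2s$.

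For $\mathcal D\subseteq\cC$, declare $A$ independent in $M_{\mathcal D}$ if $|A|\le k$ and $|A\cap B_x|\le k-s$ for all $x\in\mathcal D$. To see that this is a matroid, let $A$ and $A'$ be independent with $|A|<|A'|$. At most one $x\in\mathcal D$ has $|A\cap B_x|=k-s$, since two would force $|A|\ge k$. If there is none, any element of $A'\setminus A$ can be added to $A$. Otherwise $|A'\setminus B_x|>|A\setminus B_x|$, and any element of $A'\setminus(A\cup B_x)$ can be added. Our instances consist of the conflict matroids and one matroid $M_{\mathcal D}$, so we can take $\ell=r^22^r+1$.

First let $\mathcal D=\cC$, and let $A$ be feasible with $|A|=k-t$. Extend the assignments in $A$ to a word. It violates at most $t$ checks, so it is within distance $t/c$ of a codeword $x$. Then
\[
k-s\ge|A\cap B_x|\ge k-t-rt/c.
\]
So $t>\eps k$, for a constant $\eps>0$ and all large $k$.

Now let $\mathcal D=\cC-x$, where $x$ is a uniformly random codeword. Then $B_x$ is feasible, and the rank is $k$. Say that $A$ \emph{reveals} $x$ if $|A|\le k$ and $|A\cap B_x|>k-s$. A set reveals at most one codeword, and $M_{\cC}$ and $M_{\cC-x}$ differ only on sets that reveal $x$. By the previous paragraph, every $(1-\eps)$-approximate solution reveals $x$.

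Fix the random bits of an algorithm that makes at most $Q$ queries, and run it with $\mathcal D=\cC$ for at most $Q$ queries. Its queries and its output reveal at most $Q+1$ codewords. For any other $x$ it behaves identically with $\mathcal D=\cC-x$, and fails. Its success probability is therefore at most $(Q+1)/2^{ck}$, and so $Q=2^{\Omega(k)}$.
\end{proof}

\end{document}
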